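# Random field Ising model on the Dyson hierarchical lattice: exact statistics of critical droplets and of equilibrium avalanches

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the random field Ising model with hierarchical couplings $J(r)\sim r^{-1-\sigma}$, Monthus and Garel used scaling arguments and numerics to predict that, in the mean-field region, critical droplets and equilibrium avalanches follow the law $ds/s^{3/2}$ up to $s\sim L^{2\sigma}$. We prove this for Gaussian fields and all sufficiently small $\sigma>0$. We also show that the scaling function is exactly exponential, and that a single formula covers the dependence on system size, external field and disorder strength. The field-integrated exponent is $9/4$. A critical droplet leaves a block of length $l$ with probability of order $l^{-\sigma/2}$, so its linear extent is governed by half of the droplet exponent $\theta=\sigma$.

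## I. Introduction

Two kinds of collective rearrangement probe the zero-temperature critical point of the random field Ising model (RFIM) [1]. A *droplet* is the set of spins that change when one spin is forced against its ground-state orientation. An *equilibrium avalanche* is a set of spins that flip together when the ground state is followed as a function of the external field $H$.

Monthus and Garel [2] argued that the linear size of both objects has the law $dl/l^{1+\theta}$. For the Dyson hierarchical model with $\sigma<1/3$, where they take $\theta=\sigma$, an analogy with percolation on a tree led them to the size exponent $\tau=3/2$. It also gave the cut-offs $L^{2\sigma}$, $(W-W_c)^{-2}$ and $|H|^{-4/3}$. They tested the exponent and the first cut-off numerically.

The hierarchical and long-range models have also been studied by non-rigorous renormalization and by simulations [3,4]. Exact derivations of $\tau=3/2$ exist when independence is built into the model:

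- the driven infinite-range RFIM, where the exponent $9/4$ also appears [5];
- the Burgers equation with Lévy data, whose shocks obey Smoluchowski's equation [6];
- the Brownian force model [7].

Rigorous work on the RFIM itself has addressed long-range order [8] and system-wide avalanches [9]. We know of no published proof of a critical avalanche law for an RFIM with fixed, spatially decaying couplings on a Euclidean or hierarchical lattice.

Here we give such a proof for small $\sigma$. As in Hutchcroft's treatment of hierarchical percolation [10], the couplings are switched on level by level, and a coalescent results. The difficulty specific to the RFIM is that the disorder is fixed from the start. The approximate independence of colliding avalanches must therefore be proved.

Section II states the result. Section III gives an exact description of the avalanches, which Section IV reduces to closed equations. Section V locates the critical point. Sections VI and VII treat sizes and linear extents. Three estimates are proved in the Appendices.

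## II. Dyson hierarchical model with random fields

### A. Definition of the model

For $L=2^n$ spins $S_i=\pm1$, the Hamiltonian is

$$\mathcal H=-\sum_i (H+Wh_i)S_i-\sum_{k=1}^n 2^{-k(1+\sigma)}\sum_{B}\Big(\sum_{i\in B}S_i\Big)^2 .$$

Here $B$ runs over the dyadic blocks of length $2^k$, and the $h_i$ are independent with standard Gaussian density $\phi$. Put

$$x=\frac HW,\qquad g=\frac{2}{(2^\sigma-1)W},\qquad t_k=g(1-2^{-k\sigma}),\qquad a_k=t_k-t_{k-1}.$$

Up to a constant, $\mathcal H/W=-\sum_i(x+h_i)S_i-\sum_{i<j}K_{ij}S_iS_j$. The coupling $K_{ij}$ is the sum of $a_k2^{-k}$ over the levels at which $i$ and $j$ share a block. We always take $g\le2$, so that

$$\sum_jK_{ij}\le2,\qquad a_k\le 2\sigma\,2^{-k\sigma}. \tag{1}$$

### B. Observables and main result

Let $m(x)$ be the disorder-averaged magnetization per spin, and $\chi=\partial_xm$. Let $\nu(s,x)$ be the mean number of avalanches of $s$ spins, per spin and per unit of $x$. Write

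$$\lambda=\sum_s\nu(s),\qquad \mu_p=\sum_s s^p\nu(s),\qquad\text{so that}\quad \chi=2\mu_1 .$$

Let $\mathcal C_j$ be the droplet of site $j$, and $D(s,x)=\mathbb P(|\mathcal C_j|=s)$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

**Theorem.** There is $\sigma_0>0$ such that, for each $\sigma\in(0,\sigma_0)$, there are constants

$$g_c=\sqrt{\pi/2}+O(\sigma),\qquad b=2\pi+O(\sigma),\qquad \kappa=\sqrt{2\pi}+O(\sigma)$$

for which the following holds.

**(i)** For $1\le g\le g_c$, $|x|\le1$ and $L\le\infty$,
$$1/\chi\asymp L^{-\sigma}+(g_c-g)+|x|^{2/3}.$$
At $g=g_c$ and $x=0$, one has $\chi\sim L^\sigma/g_c$.

**(ii)** As $s\to\infty$, uniformly over the same range of $g,x,L$,
$$\nu(s,x)=\frac{e^{-s/s_*}+o(1)}{\sqrt{2\pi b}\;s^{3/2}},\qquad D(s,x)=\kappa\,\frac{e^{-s/s_*}+o(1)}{\sqrt{2\pi b}\;s^{3/2}},\qquad s_*=\frac{b\chi^2}{2}.$$

**(iii)** At $g=g_c$ and $L=\infty$, the tail $\sum_{r\ge s}\int_{\mathbb R}\nu(r,x)\,dx$ is asymptotic to a positive constant times $s^{-5/4}$.

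**(iv)** At $g=g_c$ and $x=0$, for large dyadic $l$ and uniformly in finite $L\ge2l$,
$$\mathbb P(\mathcal C_j\text{ is not contained in one block of length }l)\asymp l^{-\sigma/2}.$$
The implied constants here may depend on $\sigma$.

Part (i) identifies the critical point. Combined with (ii), it yields all three cut-offs predicted in [2].

## III. Exact description of the avalanches

### A. Flipping fields

We use the known link between ferromagnetic ground states and total-variation minimization [11]. Let $X$ minimize
$$\tfrac12\sum_i(X_i+h_i)^2+\sum_{i<j}K_{ij}|X_i-X_j|.$$
It is characterized by

$$-h_i=X_i+\sum_jK_{ij}u_{ij},\qquad u_{ij}=-u_{ji}\in[-1,1], \tag{2}$$

with $u_{ij}=\operatorname{sgn}(X_i-X_j)$ whenever $X_i\ne X_j$. By (2), minus the energy equals

$$\sum_i(x-X_i)S_i+\sum_{i<j}K_{ij}\,[S_iS_j-u_{ij}(S_i-S_j)].$$

Every term is maximized by $S_i=\operatorname{sgn}(x-X_i)$. The avalanches are therefore the level sets $A$ of $X$, and we call their positions $x_A$.

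As a proximal map, $h\mapsto X$ is 1-Lipschitz in Euclidean norm. Also $|h_i+X_i|\le2$, and adding a constant to $h$ subtracts it from $X$. We write
$$\hat m(x)=N^{-1}\sum_j\operatorname{sgn}(x-X_j),\qquad \operatorname{sgn}0=0,$$
for the magnetization of a sample of $N$ spins.

### B. Switching on the couplings

For $t\in[t_{n-1},t_n]$, the system *at level $n$* has $N=2^n$ spins and top coefficient $t-t_{n-1}$ in place of $a_n$. At $t=t_{n-1}$ it consists of two independent copies of the preceding system. Averages per spin are thus continuous in $t$.

Within a level, avalanches move according to

$$dx_A/dt=-\hat m(x_A) \tag{3}$$

and merge when they meet. Indeed, this motion never reverses an order. Hence (2) is solved by keeping the old $u_{ij}$ for the old couplings, and using the time average of $\operatorname{sgn}(X_i-X_j)$ for the new ones.

### C. Joint law of the avalanches

For $i\in A$, Eq. (2) reads

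$$-h_i=x_A+z_i+\sum_{j\notin A}K_{ij}\operatorname{sgn}(x_A-X_j). \tag{4}$$

The vector $z^A=(\sum_{j\in A}K_{ij}u_{ij})_{i\in A}$ ranges over a polytope $P_A$ in the zero-sum hyperplane. Normalize $dz^A$ so that $dx_A\,dz^A$ is Lebesgue measure on $\mathbb R^A$.

Eq. (4) is a bijection between the fields $h$ and the data consisting of a partition, distinct positions $x_A$, and vectors $z^A\in P_A$. Its last term is locally constant. The law of these data is therefore

$$\gamma(h)\prod_A dx_A\,dz^A,\qquad \gamma(h)=\prod_i\phi(h_i). \tag{5}$$

Note that the domains $P_A$ do not depend on the positions.

Let $\langle F\rangle_{x_1,\dots,x_p}$ denote the integral of $F$ against (5), summed over partitions and over distinct tagged avalanches $A_1,\dots,A_p$ held at $x_1,\dots,x_p$. Coinciding positions are understood as limits with a prescribed order.

### D. Relation between avalanches and droplets

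Fix all fields except $h_j$. Then $X_j$ is piecewise linear in $h_j$. Summing (4) over the avalanche $A\ni j$ shows that the slope is $-1/|A|$. Let $h_j^*(x)$ be the value at which $X_j=x$, so that $|h_j^*+x|\le2$.

At this value, the ground states just below and just above $x$ are those constrained by $S_j=-1$ and $S_j=+1$. Thus $A=\mathcal C_j$, and a change of variables gives

$$\Big\langle F(A,h_j)\frac{1_{j\in A}}{|A|}\Big\rangle_x=\mathbb E\big[F(\mathcal C_j,h_j^*)\,\phi(h_j^*)\big]. \tag{6}$$

In particular $\lambda=\mathbb E\phi(h_j^*)\le\phi((|x|-2)_+)$, and $D\asymp\nu$ for $|x|\le3$.

Now let $F\ge0$ depend only on the sets $A_1,\dots,A_{p-1}$, and let $A_p$ come last in the order. The avalanches below $X_j$ are those of the system with $S_j$ frozen to $-1$. Hence $\langle F1_{j\in A_p}/|A_p|\rangle$ equals the bracket of $F\phi(h_j^*(x_p))$ in the frozen system.

The spin is frozen in this way whenever $h_j<-x_p-2$, an event of probability at least $\phi(|x_p|+3)$. It follows that

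$$\phi(|x_p|+2)\,\langle F1_{X_j>x_p}\rangle_{x_1,\dots,x_{p-1}}\le\Big\langle F\frac{1_{j\in A_p}}{|A_p|}\Big\rangle_{x_1,\dots,x_p}\le Ce^{5|x_p|}\langle F\rangle_{x_1,\dots,x_{p-1}}. \tag{7}$$

The mirror statement holds when $A_p$ comes first.

## IV. Reduction to Smoluchowski's equation

### A. Three estimates

We attach to an avalanche one of three weights $\omega$:

- the constant $1$, which we omit from the notation;
- $\omega_k$, the indicator that $A$ lies in one block of length $2^k$;
- $\omega_D=|A|^{-1}\sum_{i\in A}\varphi(h_i)$, where $\varphi\ge0$ is a fixed smooth, compactly supported function equal to $1/\phi$ on $[-5,5]$.

Define

$$\nu_p^\omega(s_1,\dots,s_p)=N^{-p}\Big\langle\omega(A_1)\prod_i1_{|A_i|=s_i}\Big\rangle_{x_1,\dots,x_p},\qquad R^\omega(s)=N^{-1}\big\langle\omega\,1_{|A|=s}\,(\hat m-m)(x)\big\rangle_x .$$

Unless specified otherwise, all positions equal $x$, in any order. We write $\nu^\omega=\nu_1^\omega$. By (6), $D=\nu^{\omega_D}$ for $|x|\le3$. Arrays are measured in the norm $\sum(s_1+\dots+s_p)^3|F(s_1,\dots,s_p)|$.

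Let $Z=N^\eta$, with $\sigma\le\eta\le1/20$. We shall propagate two properties:

$$\textbf{(A)}\quad\sup_x\chi\le2N^\sigma,\qquad\qquad \textbf{(B)}\quad\mathbb P\big(\max_A|A|>Z\big)\le N^{-100}.$$

The constants $C,c>0$ are absolute unless indicated. The symbol $\varepsilon$ denotes any quantity bounded by $CN^{-c}Z^C$, uniformly in $x$.

**Lemma 1 (smoothness).** Under (B), the arrays $\nu^\omega$, $\nu_2^\omega$, $R^\omega$ and their first six $x$-derivatives are bounded by $CZ^C$. For $p\le3$, moving the positions within distance $w\le1$ of $x$, in any order, changes $\nu_p^\omega$ by at most $CZ^C(w+1/N)$.

**Lemma 2 (factorization).** Suppose (A) and (B) hold up to time $t$. Then $R^\omega$, $\nu_2^\omega-\nu^\omega\otimes\nu$ and their first three $x$-derivatives are $\varepsilon$ at time $t$.

Only finitely many bounds of these types are used below. So there are absolute constants $c_0\le1/4$ and $C_0\geq1$ such that every factor $Z^C$ is at most $Z^{C_0}$, and every $\varepsilon$ is at most $CN^{-2c_0}Z^{C_0}$. We fix

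$$\eta=c_0/(1000\,C_0),\qquad\text{so that}\quad|\varepsilon|\le CN^{-c_0}. \tag{8}$$

The constant $\sigma_0$ is chosen last.

**Lemma 3 (no large avalanches).** Let $\sigma$ be small enough. If (A) holds through level $n\geq 0$, then (B) holds through level $n+1$.

Thus only (A) has to be checked.

### B. Closed equations

By (3), neighbouring avalanches $A,B$ approach at speed $(|A|+|B|)/N$. At fixed $N$, the densities (5) are bounded with Gaussian decay, and the brackets are continuous in $t$. Multiple collisions within a time $dt$ thus have probability $O(dt^2)$. For $F=\omega1_{|A|=s}$ this gives the exact equation

$$\partial_t\nu^\omega=\partial_x(m\nu^\omega+R^\omega)+N^{-2}\big\langle(|A|+|B|)\,[F(A\cup B)-F(A)-F(B)]\big\rangle_{x,x+0}. \tag{9}$$

Likewise, $\partial_tm=m\chi+2\sum_s sR(s)$.

Introduce the variable $y=x+tm(x)$ and write $m=f(y)$. Then

$$1/\chi=1/f'(y)-t. \tag{10}$$

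A dot will denote the time derivative at fixed $y$, namely $\partial_t-(m+t\dot f)\partial_x$. One finds
$$\dot f=\frac{2\sum_s sR(s)}{1+t\chi}.$$

Now insert Lemma 2 in (9). The compression term $\chi\nu^\omega$ cancels the loss term $2\mu_1\nu^\omega$. As long as (A) holds, we obtain

$$\dot f=\varepsilon,\qquad \dot\nu=Q(\nu)+\varepsilon,\qquad Q(\nu)(s):=s\,(\nu*\nu)(s)-2s\lambda\,\nu(s). \tag{11}$$

Since $\partial_y=(1+t\chi)^{-1}\partial_x$, the first equation holds in $C^3$ and the second in $C^2$, as functions of $y$.

The quantity $|A|\omega_D$ is additive under mergers. So for $|y|\le3$, which implies $|x|\le3$,

$$\dot D(s)=2\sum_{a<s}aD(a)\nu(s-a)-2s\lambda D(s)+\varepsilon. \tag{12}$$

By (1) and (8), the time integral of $\varepsilon$ from level $n$ onwards is $O(\sigma N^{-c_0})$. Initially $f'=2\phi$ and $\nu=\phi\,\delta_{s,1}$. Since $\sum_sQ(\nu)(s)=0$,

$$\|f'-2\phi\|_{C^2}+\|\lambda-\phi\|_{C^2}\le C\sigma. \tag{13}$$

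With $d=\sum_s sD(s)$, the moments satisfy

$$\dot\chi=\chi^2+\varepsilon,\qquad\dot\mu_2=3\chi\mu_2+\varepsilon,\qquad\dot d=\chi d+\varepsilon. \tag{14}$$

For $|y|\le3$, Eqs. (11) and (13) give $\chi\ge c$ and $\nu(1)\ge c$. By (14), the ratios

$$b_t=8\mu_2/\chi^3,\qquad\kappa_t=2d/\chi \tag{15}$$

then stay within $C\sigma$ of $\phi(y)^{-2}$ and $\phi(y)^{-1}$, and their time derivatives are $\varepsilon$.

## V. Location of the critical point

The function $f'$ is even, so (13) gives $f'(0)-f'(y)\asymp\min(y^2,1)$. Hence
$$1/\sup_x\chi=\vartheta(t)-t,\qquad \vartheta:=1/f'(0)=\sqrt{\pi/2}+O(\sigma).$$

Call $g$ *good* if (A) holds at all times. This is a closed condition. If $g\le1$, then $\vartheta-t\ge N^{-\sigma}$. The bound (A) is then never saturated, so $g$ is good by continuity in $t$.

For good $g$, the function $\vartheta$ converges to a limit $\vartheta_\infty\ge g$, and

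$$\vartheta(t)-t=(\vartheta_\infty-g)+(g-t)+O(\sigma N^{-c_0}). \tag{16}$$

Let $g_c<2$ be the largest number such that all of $(0,g_c]$ is good. By (16), $\chi\le\frac32N^\sigma$ at $g_c$.

Suppose that $\vartheta_\infty(g_c)>g_c$. Choose $n$ such that $\vartheta(t_n)-g_c$ exceeds the bound $C\sigma2^{-c_0n}$ on all later changes of $\vartheta$. For $g$ slightly above $g_c$, this inequality persists, and so does (A) through level $n$. At later times $\vartheta-t\ge g-t\ge N^{-\sigma}$, so $g$ is good. This contradicts the definition of $g_c$. Therefore $\vartheta_\infty(g_c)=g_c$.

It remains to control the dependence on $g$. At fixed $L$, let $e$ be minus the mean ground-state energy per spin. By homogeneity,
$$e=x\partial_xe+g\partial_ge+\mathbb E[h_jS_j],\qquad \mathbb E[h_jS_j]=2\mathbb E\phi(h_j^*)=2\lambda.$$
Differentiating in $x$ gives $g\partial_gm=-x\chi-2\partial_x\lambda$. In the variable $y$ this reads

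$$g\,\partial_gf=-yf'-2\partial_y\lambda .$$

By (13), $\partial_gf'(0)=O(\sigma)$ on $[1,g_c]$. Consequently $\vartheta_\infty(g)-g\asymp g_c-g$.

Put $\Delta=L^{-\sigma}+g_c-g$. For $|y|\le3$, Eqs. (10) and (16) give $1/\chi\asymp y^2+\Delta$. Since $dx/dy=f'/\chi$, we also have $|x|\asymp|y|(y^2+\Delta)$. Together with (16), this proves (i).

By (11) and (12), $f$, $\nu(s)$ and $D(s)$ converge as $L\to\infty$, uniformly in $y$. The limiting map $y\mapsto x$ is strictly increasing. The limits at fixed $x$ therefore exist, and they define the case $L=\infty$.

## VI. Statistics of the sizes of droplets and avalanches

### A. Comparison with an exact solution

Let $s$ be large. If $\chi\le s^{1/10}$, Eq. (15) gives
$$D(s)\asymp\nu(s)\le C\chi^3/s^2=o(s^{-3/2}),$$
and (ii) holds. We may thus assume $\chi>s^{1/10}$. This forces $y\to0$ and $g\to g_c$ as $s\to\infty$.

Choose a level $k$ with $2^k\asymp s^{10/c_0}$. By (A), $2^k<L$ when $\sigma$ is small. A subscript $k$ will refer to time $t_k$ at the same $y$. By (8) and Lemma 1:

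- $\chi_k$, $\mu_{2,k}$ and $\mu_{3,k}$ are $O(s^{1/100})$;
- all later errors $\varepsilon$, as well as $\lambda-\lambda_k$, are $O(s^{-10})$.

Let $\tilde\nu,\tilde D$ solve the triangular systems (11) and (12) from the data at $t_k$, without error terms and with $\lambda$ replaced by $\lambda_k$. Put $u=t-t_k$ and $G_k(z)=\sum_r\nu_k(r)z^r$.

By the method of characteristics, each generating function equals its initial value evaluated at the formal power series $z'$ solving
$$z'=z\exp[2u(G_k(z')-\lambda_k)].$$
Lagrange inversion gives

$$\tilde D(s)=\frac1s\sum_r rD_k(r)\,\mathbb P(\xi=s-r),\qquad \tilde\nu(s)=\frac1s\sum_r r\nu_k(r)\,\mathbb P(\xi=s-r), \tag{17}$$

where $\xi$ is compound Poisson with jump measure $2us\,\nu_k$.

The partial sum $\Sigma=\sum_{r\le s}\tilde\nu(r)$ satisfies $\dot\Sigma\le2(\Sigma-\lambda_k)\sum_{r\le s}r\tilde\nu(r)$. It therefore stays at most $\lambda_k$. The difference $\delta=\nu-\tilde\nu$ obeys

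$$\dot\delta(r)/r=[(\nu+\tilde\nu)*\delta](r)-2\lambda_k\delta(r)+O(s^{-10}),$$

with the error measured in $\ell^1$. Young's convolution inequality gives
$$\frac{d}{dt}\sum_{r\le s}\frac{\delta(r)^2}{r}\le Cs^{-10}.$$
By Cauchy–Schwarz, $\sum_{r\le s}|\delta(r)|\le Cs^{-4}$.

The equation for $\tilde D$ is the forward equation of a possibly killed Markov chain, so it contracts $\ell^1$. The source term for $D-\tilde D$ on $\{1,\dots,s\}$ is $O(s\cdot s^{-4})$. Thus (17) gives both $\nu(s)$ and $D(s)$ up to $O(s^{-3})$.

### B. Scaling function

The variable $\xi$ has mean $us\chi_k$ and variance $v=2us\mu_{2,k}$. Since $\nu_k(1)\ge c$, its characteristic function is bounded by $e^{-cusq^2}$ for $|q|\le\pi$. So is that of the matching Gaussian. Their logarithms differ by at most $us\mu_{3,k}|q|^3$. Fourier inversion yields, uniformly in $j$,

$$\mathbb P(\xi=j)=\frac{e^{-(j-us\chi_k)^2/2v}}{\sqrt{2\pi v}}+O\Big(\frac{\mu_{3,k}}{us}\Big). \tag{18}$$

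By (10), $1/\chi_k-u=1/\chi+O(s^{-10})$. Consequently

$$u\chi_k\to1,\qquad v\sim s\,b_k\chi_k^2/4,\qquad s-us\chi_k=s\chi_k/\chi+o(1).$$

Insert (18) in (17). Dropping the shift $r$ in the Gaussian costs $O(\mu_{2,k}/(sv))$. The remainder in (18) contributes $O(s^{-2+3/100})$. Therefore

$$\nu(s)=\frac{e^{-2s/(b_k\chi^2)}+o(1)}{\sqrt{2\pi b_k}\;s^{3/2}},$$

and $D(s)$ has the same form multiplied by $\kappa_k$.

The ratios (15) are continuous in $(y,g)$ and converge uniformly as $k\to\infty$. Define $b$ and $\kappa$ as their limits at $(0,g_c)$. This proves (ii).

### C. Distribution integrated over the external field

At $g_c$ and $L=\infty$, the function $f$ is $C^3$ with $f'''(0)<0$. Hence $1/s_*\sim c_1|x|^{4/3}$ as $x\to0$, for some $c_1>0$. Set $x=s^{-3/4}\alpha$. By (ii),

$$s^{1/2}\sum_{r\ge s}\nu(r,x)\longrightarrow\frac1{\sqrt{2\pi b}}\int_1^\infty \rho^{-3/2}e^{-c_1\rho|\alpha|^{4/3}}\,d\rho .$$

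For $|x|\le1$ the left side is at most $C\min(1,\alpha^{-2})$, by (ii) and the bound $\mu_2\le C\chi^3$. Dominated convergence shows that this range contributes a positive constant times $s^{-5/4}(1+o(1))$.

For $|x|\ge1$ we have $|y|\ge1$. Then $\chi$ is bounded at all times, and so is $\mu_2$ by (14). The range $1\le|x|\le\ln s$ thus contributes $O(s^{-2}\ln s)$. Larger $|x|$ are negligible because $\lambda\le\phi(|x|-2)$. This proves (iii).

## VII. Statistics of the linear extent of droplets

Take $g=g_c$, $x=0$, $l=2^k$ and $\omega=\omega_k$. By (6), the probability in (iv) is comparable to
$$\Lambda=\lambda-\sum_s\nu^\omega(s).$$
At time $t_k$ we have $\nu^\omega=\nu_k$ and $\Lambda=0$.

Drop the gain term in (9) and use $2\lambda\le1$. With $u=t-t_k$, this gives

$$\nu^\omega(s)\ge\nu_k(s)e^{-su}, \tag{19}$$

up to an error of norm $O(l^{-c_0})$. Hence $\Lambda\le I+O(l^{-c_0})$, where
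$$I=\sum_s\nu_k(s)(1-e^{-su}).$$

For the lower bound, sum (9) over $s$ and cancel the compression term as before:

$$\dot\Lambda=N^{-2}\sum_\pm\big\langle|A|\,[\omega(A)-\omega(A\cup B)]\big\rangle_{0,\pm0}+\varepsilon .$$

The square bracket is at least $\omega(A)\sum_j1_{j\in B}/|B|$, where $j$ runs over the sites outside the block of $A$. There are at least $N/2$ such sites. The lower bound in (7), applied to both orders, gives

$$\dot\Lambda\ge\tfrac12\phi(2)\sum_ss\,\nu^\omega(s)-|\varepsilon|.$$

Integrating with (19), we find $\Lambda\ge\frac12\phi(2)I-O(l^{-c_0})$.

For $L\ge2l$ we have $u\asymp l^{-\sigma}$. Thus $1/u$ is far below the cut-off $l^{2\sigma}$ of $\nu_k$, and (ii) gives $I\asymp\sqrt u\asymp l^{-\sigma/2}$. This proves (iv). ∎

## VIII. Conclusion

For small $\sigma$, the size exponent and the three cut-offs proposed in [2] are exact. Droplets and avalanches share one exponential scaling function, whose scale is fixed by the susceptibility.

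If the linear size is defined by the smallest enclosing block, the law $dl/l^{1+\theta}$ must be replaced by $dl/l^{1+\theta/2}$. Intuitively, a droplet of $l^\sigma$ spins is already likely to use one bond longer than $l$. The same halving is known in long-range percolation [12].

The proof requires Gaussian fields and a small, non-explicit $\sigma_0$. It does not cover the rest of the range $\sigma<1/3$, the non-mean-field region, or the side $g>g_c$.

## Appendix A: Smoothness of the avalanche densities

The partition and the numbers $X_i+\bar h$ depend only on $h-\bar h$, where $\bar h$ is the sample mean. They are thus independent of $\bar h$, whose density is at most $\sqrt N$. By (B), $\sum_{s>Z}\nu\le N^{-99}$. Taking the geometric mean with the Gaussian bound on $\lambda$ gives

$$e^{C|x|}\sum_{s>Z}\nu(s,x)\le C'N^{-49}. \tag{A1}$$

**Differentiation.** Let the tagged avalanches sit at $x$ in a prescribed order, and let $\mathcal G$ be their union. In (5) we integrate a function $\Psi$ of $\zeta=(h,\hat m(x_{A_1}))$, equal to $\omega\gamma$ or $\omega\hat m\gamma$.

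By (4), as $x$ increases, $\zeta$ moves with velocity $-1_{\mathcal G}$. When $x$ passes another avalanche $B$, the vector $\zeta$ jumps by $v_B$. Writing $K_{iB}=\sum_{j\in B}K_{ij}$, the nonzero entries of $v_B$ are

$$-2K_{iB}\ \ (i\in\mathcal G),\qquad 2K_{j\mathcal G}\ \ (j\in B),\qquad 2|B|/N\ \ (\text{last coordinate}).$$

By Fubini's theorem, the $x$-derivative is a sum of two integrals of the same type:

- in the first, $\Psi$ is replaced by $-\partial_{1_{\mathcal G}}\Psi$;
- in the second, an avalanche $B$ joins the end of the tagged group, and $\Psi$ is replaced by $\Psi(\zeta+v_B)-\Psi(\zeta)$.

We iterate this up to six times. Each point at which the resulting finite differences are evaluated corresponds to a genuine order. In that order, each added $B$ lies before or after the whole earlier group.

**Pointwise bound.** On tagged sites $|h_i|\le|x|+2$, both at these points and on their convex hull. For vectors supported on those sites and the last coordinate,
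$$|\partial_{v_1}\cdots\partial_{v_r}\Psi|\le C(1+|x|)^r\,\gamma\prod_i\|v_i\|_1.$$

If $\|v_B\|_1\le1$, write the difference as an integral of $\partial_{v_B}$. Along the segment, $\gamma$ changes by a factor at most $Ce^{|x|}$. If $\|v_B\|_1>1$, use the triangle inequality.

The norm of each derivative is thus bounded by finitely many terms

$$Ce^{C|x|}N^{-p}\Big\langle|\mathcal G_{\rm final}|^C\prod_B\|v_B\|_1\Big\rangle,\qquad \|v_B\|_1=\sum_{j\in B}(4K_{j\mathcal G}+2/N). \tag{A2}$$

Here $\mathcal G$ is the group preceding $B$, and $p$ is the original number of tagged avalanches.

**Summation.** Suppose first that all tagged sizes are at most $Z$. Remove the added avalanches in reverse order. Each is first or last when it is removed, so (7) applies after writing $1_{j\in B}\le Z1_{j\in B}/|B|$. By (1), the sum over $j$ costs at most $Ce^{5|x|}Z(8|\mathcal G|+2)$.

Removing an original avalanche costs $CNe^{5|x|}$, and the final one leaves $N\lambda$. The Gaussian decay of $\lambda$ absorbs all the exponentials. The total is at most $CZ^C$.

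If some tagged avalanche exceeds $Z$, remove all the others from the outside inwards, bounding their sizes by $N$. This costs less than $CN^{30}e^{C|x|}$, which (A1) absorbs. Since $m'=2\mu_1$, the bounds on $\nu^\omega$ and on the bracket containing $\hat m$ also give those on $R^\omega$.

**Moving one avalanche.** Between crossings with other tagged avalanches, the same computation bounds the derivative by $CZ^C$. Here one first removes the other original avalanches, from the outside inwards.

A crossing of two tagged avalanches $A,A'$ produces a jump with weight $\sum_{j\in A'}K_{jA}$. Removing $A'$ then costs $CZ^2$ in place of $CN$. The jump is therefore $O(Z^C/N)$. This proves Lemma 1.

## Appendix B: Factorization of the pair density

**Concentration.** Bound $\operatorname{sgn}(x-\cdot)$ from above and below by ramps of width $N^{-1/4}$. Their averages over the $X_i$ are $2N^{-1/4}$-Lipschitz functions of $h$. By (A), their means are within $2N^{\sigma-1/4}$ of $m(x)$.

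Gaussian concentration bounds the probability of a deviation $N^{-1/5}$ by $2e^{-N^{1/10}/8}$. Apply this at $N$ equally spaced values of $m$ and use monotonicity. Outside an event of probability $CN^{-100}$,

$$\sup_x|\hat m-m|\le CN^{-1/5}. \tag{B1}$$

The exceptional event is negligible in all the expectations below.

**Empirical densities.** Put $w=N^{-1/10}$. Let $\psi$ be a fixed smooth probability density on $[-1,1]$, rescaled to $[-w,w]$. Set

$$\hat\nu^\omega(s)=N^{-1}\sum_{A:|A|=s}\omega\,\psi(x_A-x),\qquad\hat\lambda=\sum_s\hat\nu(s).$$

For $p\le3$, Lemma 1 gives

$$\mathbb E\big[\hat\nu^\omega\otimes\hat\nu^{\otimes(p-1)}\big]=\nu_p^\omega+\varepsilon, \tag{B2}$$

since terms with a repeated avalanche are $O(Z^C/(Nw))$. The same holds if one kernel $\psi(r)$ is replaced by $-r\psi'(r)$, which also has integral one.

By (B1), the $\psi$-average of $R^\omega$ is $\varepsilon$. Lemma 1 then gives $R^\omega=\varepsilon$. Also, on the event (B1),

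$$2\sum_ss\,\hat\nu(s)=\int\psi(x'-x)\,d\hat m(x')=\chi+\varepsilon. \tag{B3}$$

In particular $\hat\lambda\le CZ^C$ on that event.

**Evolution within a level.** Let the centre of the window follow $dx/dt=-m(x)$. By (B1) and Lemma 1, an avalanche in the window has relative velocity
$$-\chi\,(x_A-x)+O(N^{-1/5}+Z^Cw^2).$$
In the first two moments of $\hat\nu$, transport therefore acts as $\chi\hat\nu$ up to $\varepsilon$, by (B2) with the kernel $-r\psi'(r)$.

Collisions are expressed through $\nu_2$ and $\nu_3$ as in (9), up to repeated-avalanche terms $O(Z^C/(Nw))$. By (B2), they act as $Q(\hat\nu)-2\hat\nu\sum_s s\hat\nu(s)$. Using (B3), we obtain

$$\frac d{dt}\operatorname{Cov}(\hat\nu,\hat\nu)=\operatorname{Cov}(Q(\hat\nu),\hat\nu)+\operatorname{Cov}(\hat\nu,Q(\hat\nu))+\varepsilon, \tag{B4}$$

with the error in $\ell^1$. Summing over both sizes gives $\frac d{dt}\operatorname{Var}\hat\lambda=\varepsilon$.

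Next let $\hat\nu'$ be an independent copy of $\hat\nu$, and put $\delta=\hat\nu-\hat\nu'$. Then

$$\frac{Q(\hat\nu)-Q(\hat\nu')}{s}=(\hat\nu+\hat\nu')*\delta-(\hat\lambda+\hat\lambda')\delta-(\hat\lambda-\hat\lambda')(\hat\nu+\hat\nu').$$

By Young's inequality, the first two terms together have a nonpositive scalar product with $\delta$. So $V=\sum_s\operatorname{Var}\hat\nu(s)/s$ obeys

$$\frac{dV}{dt}\le\mathbb E\big[|\hat\lambda-\hat\lambda'|(\hat\lambda+\hat\lambda')^2\big]+|\varepsilon|\le CZ^C\sqrt{\operatorname{Var}\hat\lambda}+|\varepsilon|. \tag{B5}$$

**Change of level.** By (B2), $\operatorname{Cov}(\hat\nu,\hat\nu)=\Gamma+\varepsilon$, where $\Gamma=\nu_2-\nu\otimes\nu$. Joining two independent copies replaces $\nu_2$ by $\frac12(\nu_2+\nu\otimes\nu)$. It therefore halves $\Gamma$.

Thus $\sup_x\operatorname{Var}\hat\lambda$ is halved at each level, up to an additive $\varepsilon$. Summing the geometric series gives $\operatorname{Var}\hat\lambda=\varepsilon$. With (B5), the same argument gives $V=\varepsilon$.

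Cauchy–Schwarz in (B2) for sizes up to $Z$, and (7) with (A1) for larger sizes, now give $\nu_2^\omega-\nu^\omega\otimes\nu=\varepsilon$. The derivatives follow from Lemma 1 and the Landau–Kolmogorov inequality
$$\|F^{(r)}\|_\infty\le C\|F\|_\infty^{1-r/6}\|F^{(6)}\|_\infty^{r/6}.$$
This proves Lemma 2.

## Appendix C: Absence of large avalanches

Here constants may depend on $\eta$, but not on $\sigma$. We argue by induction, so (A) and (B) may be assumed at all levels $k\le n$.

**A weak bound.** At the end of level $k$, with $N=2^k$, let $\mathcal N(I)$ count the $X_i$ in an interval $I$. By (A), its mean is at most $N^{1+\sigma}|I|$.

By (1) and (A), $\int\chi\,dt\le4\sigma k$. Eq. (14) then gives $\mu_2\le CN^{18\sigma}$. Lemmas 1 and 2 yield

$$\operatorname{Var}\mathcal N(I)\le CN^{1+18\sigma}|I|+CN^{2-c_0}|I|^2$$

for $|I|\le w$. Longer intervals follow by cutting them into pieces of length between $w/2$ and $w$, and adding standard deviations.

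Define

$$Y_j(x)=\sup_{r\ge0}\big[\mathcal N([x,x+r])-jN^{1+\sigma}r\big],\qquad z=N^{\eta/4}.$$

If $Y_4(x)>z$, then $\mathcal N([x,x+r])>2N^{1+\sigma}r$ for some $r=2^iz/(2N^{1+\sigma})$ with $0\le i\le k$. For small $\sigma$, Chebyshev's inequality gives

$$\sup_x\mathbb P(Y_4(x)>z)\le CN^{-\eta/8}. \tag{C1}$$

**Joining two copies.** Put $q=\lceil210/\eta\rceil$ and $E_j(k)=(\int\mathbb E\,Y_j^q\,dx)^{1/q}$. For $j\ge6$, let $Y^\cup$ be the analogous supremum for the union of two copies, with slope $2(j-1)N^{1+\sigma}$. There are two cases at each $x$:

- If one copy has $Y_4(x)\le z$, then $Y^\cup\le z+\max(Y_j^{(1)},Y_j^{(2)})$, because $2(j-1)\ge j+4$.
- Otherwise, $Y^\cup\le Y_{j-1}^{(1)}1_{Y_4^{(2)}>z}+Y_{j-1}^{(2)}1_{Y_4^{(1)}>z}$.

The support of $Y^\cup$ has measure at most $2N$. By independence and (C1),

$$\|Y^\cup\|_q\le(2N)^{1/q}z+2^{1/q}E_j(k)+CN^{-\eta/(8q)}E_{j-1}(k). \tag{C2}$$

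**Switching on the next coupling.** Let a time $a\le a_{k+1}$ elapse. By (3), a point $x$ lying between avalanches separates the same spins as $x'=x+a\hat m(x)$ did at the start of the level. Indeed, backwards in time both neighbouring avalanches recede from this moving point.

An interval of length $r$ containing $S$ flipping fields therefore comes from one of length $r+aS/N$. If $4\sigma j^2\le1$, Eq. (1) gives
$$Y^\cup(x')\ge(1-4\sigma j)\,Y_j^{\rm new}(x).$$
The map $x\mapsto x'$ is injective and piecewise a translation. Hence, throughout level $k+1$,

$$\|Y_j^{\rm new}\|_q\le(1-4\sigma j)^{-1}\|Y^\cup\|_q. \tag{C3}$$

**Iteration.** Let $J=5+\lceil16q/\eta\rceil$. Take $\sigma$ so small that $4\sigma J^2\le1$ and $2^{1/q}/(1-4\sigma J)\le2^{\eta/3}$. Trivially $E_5(k)\le N^2$ and $E_j(0)\le1$. Induction on $j$ in (C2) and (C3) gives

$$E_j(k)\le C_jN^{\max\{\eta/2,\ 2-(j-5)\eta/(8q)\}},\qquad 5\le j\le J .$$

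So $\|Y_J\|_q\le CN^{\eta/2}$ throughout level $n+1$, where now $N=2^{n+1}$.

An avalanche larger than $Z$ forces $Y_J\ge Z/2$ on an interval of length at least $1/(2JN^2)$. Its probability is therefore at most
$$CN^{2-\eta q/2}\le CN^{-103}.$$
This is below $N^{-100}$ beyond some level $n_1$ that does not depend on $\sigma$.

Up to level $n_1$, an avalanche of more than one spin requires $|h_i-h_j|\le2t_{n_1}$ for some pair. The probability of this tends to zero with $\sigma$. Thus (B) holds at these levels too, which proves Lemma 3.
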